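\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Monodromy of linear enumerative problems]{Finitely many 27s:\\ Monodromy of linear enumerative problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear enumerative problem in $n$ unknowns asks for the zeros of a general member of a linear system of sections of a rank $n$ vector bundle on a complex $n$-fold. Fano problems are examples, and so are square polynomial systems that are linear in their parameters. We assume only that four general points can be made simple solutions at once, as they can for lines on a cubic surface. We prove that, with finitely many exceptions for each $n$, a primitive monodromy group of such a problem is an alternating or symmetric group acting on subsets, or a product action built from one. There are no exceptions if $Cn$ general points can be prescribed, where $C$ is an absolute constant.
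\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the monodromy of enumerative problems whose equations are linear in the parameters. We work over $\C$. A \emph{linear problem in $n$ unknowns} is a triple $(X,E,V)$, where $X$ is a smooth irreducible variety of dimension $n\geqslant1$, not necessarily complete, $E$ is a vector bundle of rank $n$ on $X$, and $V$ is a finite-dimensional space of sections generating $E$. A general $v\in V$ has a finite set $\Omega$ of zeros, all simple. Put $N=\#\Omega$. Moving $v$ along loops produces the \emph{monodromy group} $G$, a permutation group on $\Omega$.

Harris \cite{Har79} computed such groups for several classical problems. Hashimoto and Kadets \cite{HK} treated all Fano problems, which count linear spaces on a complete intersection. They found that $G\supset A_N$, except for the $27$ lines on a cubic surface and for intersections of two quadrics. We show that the scarcity of groups like that of the $27$ lines is a feature of linear problems in general.

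Some hypothesis is needed, since every transitive group occurs already for $n=1$ (Example \ref{ex-any}). Call a problem \emph{$k$-free} if for $k$ general points of $X$ some section in $V$ has a simple zero at each of them. A \emph{Cameron group} is a primitive group $G$ with $A_m^l\subset G\subset S_m\wr S_l$, acting on $l$-tuples of $j$-element subsets of $\{1,\dots,m\}$. For $j=l=1$ these are the alternating and symmetric groups. All other primitive groups will be called \emph{exotic}. A \emph{primitive quotient} of a transitive group is a primitive group that it induces on a system of at least two blocks; the blocks may be single points.

\begin{theorem}[Main Theorem]\label{main}
For every $n$ there is a constant $c(n)$ with the following property. If a linear problem in $n$ unknowns is $4$-free, then every primitive quotient of its monodromy group of degree greater than $c(n)$ is a Cameron group. In particular, if $G$ is doubly transitive and $N>c(n)$, then $G\supset A_N$.
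\end{theorem}

Thus only finitely many exotic groups occur for each $n$, although $X$, $E$ and $V$ are arbitrary. The problem of lines on a cubic surface is $4$-free (Example \ref{ex-27}), so there are exceptions. They disappear when more points can be prescribed.

\begin{theorem}\label{linear}
There is an absolute constant $C$ such that, for a $k$-free linear problem in $n$ unknowns with $k\geqslant Cn$, every primitive quotient of $G$ is a Cameron group. If $G$ is doubly transitive, then $k>9n$ already implies $G\supset A_N$.
\end{theorem}

The method also applies to some nonlinear problems. On Grassmannians it gives a bound that does not involve the ambient dimension.

\begin{theorem}\label{grass}
Let $\Gr(a,m)$ be the Grassmannian of $a$-dimensional subspaces of $\C^m$. Let $\Omega\subset\Gr(a,m)$ be one of the following finite sets:
\begin{enumerate}
\item $X\cap gY$, where $X$ and $Y$ are any irreducible closed subvarieties of complementary dimension and $g\in\GL_m$ is general;
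\item the zero set of a general section of a globally generated homogeneous bundle of rank $a(m-a)$.
\end{enumerate}
Suppose that some four members of $\Omega$ span a space of dimension $4a$. Then every primitive quotient of the monodromy group of degree greater than $c(a)$ is a Cameron group.
\end{theorem}

For $n=1$ a linear problem is a hyperplane section of a curve, and the uniform position theorem \cite{Har80} gives a complete answer. Rathmann \cite{Rat} and Kadets \cite{Kad} studied this case in positive characteristic. For larger $n$ the closest results concern particular families: Fano problems \cite{Har79,HK,Yahl} and general sparse systems \cite{Est}. In form, Theorem \ref{main} resembles the Guralnick--Thompson conjecture on covers of bounded genus \cite{GT,FM}, but no bound on the genus is available here.

The usual ways to show that a monodromy group is large are to exhibit a double solution or to prove multiple transitivity. A linear problem may have no double solution at all (Example \ref{ex-heat}). Multiple transitivity, the route taken in \cite{HK}, requires ruling out every special configuration of solutions, and in our generality special configurations do occur. We keep from \cite{HK} the observation that quadruples of solutions in general position form one orbit. The new point is that this orbit is defined by the nonvanishing of a complex polynomial of bounded complexity. Together with the classification of finite simple groups, that fact alone excludes large exotic groups.

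We do not compute $c(n)$ or $C$, so the exact results of \cite{HK} are not special cases of ours. We do not decide between $A_m$ and $S_m$. We also do not know whether product actions with $l>1$ arise in large degree in Theorem \ref{main}, or whether $2$-freeness would suffice.

Section \ref{setup} states the group-theoretic theorem behind Theorem \ref{main} and lists the inputs. Sections \ref{angles} and \ref{tensors} develop the tools that use characteristic zero. Sections \ref{almost} and \ref{lie} go through the primitive groups, and Section \ref{proofs} completes the proofs. Section \ref{examples} gives examples.

\section{Setup and plan of the proof}\label{setup}

Fix a linear problem and a general $v\in V$. Call $(x_1,\dots,x_k)\in\Omega^k$ \emph{independent} if the evaluation map $V\to\bigoplus_i E_{x_i}$ is surjective. Equivalently, the sum of the subspaces $E_{x_i}^*\subset V^*$ is direct.

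\begin{lemma}\label{oneorbit}
Independent $k$-tuples exist if and only if the problem is $k$-free. In that case they form a single $G$-orbit. In particular $G$ is transitive.
\end{lemma}

\begin{proof}
Let $I_k=\{(v,x_1,\dots,x_k): v(x_i)=0\text{ for all }i\}\subset V\times X^k$. Choose a dense open $U\subset V$ over which $I_1$ is finite \'etale. The components of $I_k|_U$ correspond to the orbits of $G$ on $\Omega^k$. Over the open subset of $X^k$ where evaluation is surjective, $I_k$ is a vector bundle. Hence the independent locus in $I_k|_U$ is either empty or a dense open subset of one component. In the second case it contains the whole fiber of that component over a general $v$.

The locus in $I_k$ where all the $x_i$ are simple zeros is \'etale over $V$, so $I_k|_U$ is dense in it. The problem is therefore $k$-free exactly when $I_k|_U\to X^k$ is dominant. The differential of this map is $w\mapsto(-(d_{x_i}v)^{-1}w(x_i))_i$, which is surjective exactly at the independent tuples. Generic smoothness finishes the proof.
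\end{proof}

A subset $D$ of a product $\Gamma_1\times\dots\times\Gamma_4$ of finite sets has \emph{rank at most $r$} if it is the set where a function
\begin{equation}\label{tensor}
T(x_1,\dots,x_4)=\sum_{\rho=1}^r f_{1\rho}(x_1)f_{2\rho}(x_2)f_{3\rho}(x_3)f_{4\rho}(x_4),\qquad f_{i\rho}\colon\Gamma_i\to\C,
\end{equation}
is nonzero. Independence is the nonvanishing of a determinant, so Theorem \ref{main} will follow from the next statement.

\begin{theorem}\label{group}
Let $G$ be a transitive group on a finite set $\Omega$. If some orbit of $G$ on $\Omega^4$ has rank at most $r$, then the degree of every exotic primitive quotient of $G$ is bounded in terms of $r$.
\end{theorem}

We use the following facts about finite groups. Here $S$ denotes a nonabelian simple group and $P(S)$ the least index of a proper subgroup of $S$.

\begin{theorem}\label{inputs}\hfill
\begin{enumerate}
\item\label{ons} \textup{(O'Nan--Scott \cite{LPS}.)} A primitive group $G$ lies either in $\AGL_m(p)$ acting on $\F_p^m$, or in a wreath product $H\wr S_l$, $l\geqslant1$, acting on $\Gamma^l$, where $H$ is of one of two kinds:
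\begin{itemize}
\item diagonal: $H=S^d.(\Out S\times S_d)$, $d\geqslant2$, acting on the cosets of the diagonal in $S^d$, with point stabilizer $\Aut S\times S_d$;
\item almost simple: $S\subset H\subset\Aut S$, $H$ is primitive on $\Gamma$, and $G\supset S^l$.
\end{itemize}
\item\label{base} \textup{(Liebeck--Shalev \cite{LS}.)} If $H$ is almost simple of Lie type and primitive on $\Gamma$, then $\#H\leqslant(\#\Gamma)^{O(1)}$, unless $H$ is a classical group in a subspace action.
\item\label{gluck} \textup{(Gluck \cite{Gl93,Gl95}.)} If $S$ is of Lie type over $\F_q$, then $|\chi(u)|/\chi(1)$ is at most $19/20$, and is $O(q^{-1/2})$, for all $u\neq1$ and all nontrivial irreducible characters $\chi$.
\item\label{root} If $S$ is of Lie type over $\F_q$, then $\#\Out S=O(\log P(S))$, and $S$ has a subgroup $Q$ of order $q$ with $[S:C_S(Q)]=O(P(S)^2)$.
\end{enumerate}
All implied constants are absolute.
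\end{theorem}

Subspace actions are listed in the proof of Lemma \ref{nolie}. In (\ref{root}), $Q$ is the center of a long root subgroup, or of a Sylow $p$-subgroup for the Suzuki and Ree groups. The standard order formulas and the table of $P(S)$ in \cite{GMPS} give $[S:C_S(Q)]=O(q^e)$ and $q^f=O(P(S))$ with the following exponents. In natural dimension $m$, one can take $(e,f)=(2m-2,m-1)$ for linear, unitary and symplectic groups, and $(2m-6,m-2)$ for orthogonal groups with $m\geqslant7$. For the other types:
\[
\begin{array}{c|cccccccccc}
&{}^2B_2&{}^2G_2&G_2&{}^3D_4&{}^2F_4&F_4&E_6&{}^2E_6&E_7&E_8\\\hline
e&3&4&6&10&11&16&22&22&34&58\\
f&2&3&5&9&10&15&16&21&27&57
\end{array}
\]
In every case $e\leqslant2f$.

We argue by contradiction, with a sequence of counterexamples. The index of the sequence is suppressed. The words ``bounded'' and the symbols $o(\cdot)$ and $O(\cdot)$ refer to this index, and we pass to subsequences freely. The \emph{density} of a subset of a finite set is the proportion of elements that it contains. We first show that the primitive quotients have an orbit of density $1-o(1)$ on quadruples. Some exotic groups, such as $\PSL_m(q)$ for large $m$, do have such an orbit. To exclude them we show that their special quadruples cannot be confined to a sparse zero set of a function \eqref{tensor}.

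\section{Double transitivity}\label{angles}

The next two lemmas turn linear independence into a condition on pairs. The idea of choosing a metric in which most pairs of subspaces are nearly orthogonal is taken from the Sylvester--Gallai theorem of Dvir and Hu \cite{DH}, which builds on work of Barthe \cite{Bar}. We include proofs of the versions we need. In a Hermitian space, $P_\alpha$ denotes the orthogonal projection to a subspace $C_\alpha$.

\begin{lemma}\label{overlap}
If the sum of subspaces $C_1,\dots,C_s$ is not direct, then $\sum_{i\neq j}\tr(P_iP_j)\geqslant s/(s-1)$.
\end{lemma}

\begin{proof}
After renumbering, there are linearly dependent unit vectors $w_i\in C_i$, $1\leqslant i\leqslant t$, with $2\leqslant t\leqslant s$. Their Gram matrix has trace $t$ and rank at most $t-1$, so $\sum_{i,j}|\langle w_i,w_j\rangle|^2\geqslant t^2/(t-1)$. The terms with $i\ne j$ contribute at least $t/(t-1)\geqslant s/(s-1)$. Finally, $\tr(P_iP_j)\geqslant|\langle w_i,w_j\rangle|^2$.
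\end{proof}

\begin{lemma}\label{metric}
Let $(C_\alpha)_{\alpha\in\Lambda}$ be a finite family of subspaces of dimension at most $n$ in a finite-dimensional complex vector space $W$. Suppose there is a random tuple $(\alpha_1,\dots,\alpha_k)$, with each entry uniform in $\Lambda$, such that $\sum_iC_{\alpha_i}$ is always direct. Then for every $\theta>1$ there is a Hermitian inner product on $W$ for which the mean of $\tr(P_\alpha P_\beta)$ over $\Lambda^2$ is at most $\theta n/k$.
\end{lemma}

\begin{proof}
Fix bases of $W$ and of each $C_\alpha$, and an inner product $h_0$. For inner products $h\leqslant h_0$ put
\[\Phi(h)=k\,\EE_\alpha\log\det(h|_{C_\alpha})-\log\det h.\]
If $\sum_iC_{\alpha_i}$ is direct, extend the union of the chosen bases to a basis of $W$. The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks, and the added vectors have bounded length because $h\leqslant h_0$. So $\det h$ is at most a constant times $\prod_i\det(h|_{C_{\alpha_i}})$. Averaging over the random tuple shows that $\Phi$ is bounded below.

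Choose $h$ with $\Phi(h)\leqslant\inf\Phi+\varepsilon$. Let $w$ be an $h$-unit vector, let $0<t<1$, and put $h'(x,x)=h(x,x)-t|h(x,w)|^2$. Passing from $h$ to $h'$ multiplies the determinant on $C_\alpha$ by $1-t\|P_\alpha w\|^2$, and that on $W$ by $1-t$. Hence
\[-\varepsilon\leqslant\Phi(h')-\Phi(h)\leqslant-kt\,\EE_\alpha\|P_\alpha w\|^2-\log(1-t).\]
Take $t$, and then $\varepsilon$, so small that $\varepsilon-\log(1-t)\leqslant\theta t$. Then $\EE_\alpha P_\alpha$ has norm at most $\theta/k$, which gives the claim.
\end{proof}

\begin{theorem}\label{twotrans}
If a linear problem in $n$ unknowns is $k$-free with $k>9n$, and $G$ is doubly transitive, then $G\supset A_N$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{metric} to the subspaces $E_x^*\subset V^*$, $x\in\Omega$, with a uniformly random independent $k$-tuple and with $\theta<k/(9n)$. The mean of $\tr(P_xP_y)$ is then less than $1/9$. This remains true over pairs $x\neq y$, since the diagonal terms are the largest.

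Take a uniformly random element of any orbit of quadruples of distinct solutions. By double transitivity, each pair of its entries is uniform among pairs of distinct solutions. So $\sum_{i\neq j}\tr(P_{x_i}P_{x_j})$ has mean less than $12/9=4/3$. By Lemma \ref{overlap} the orbit contains an independent quadruple. Lemma \ref{oneorbit} now shows that $G$ is $4$-transitive.

Thus $G\supset A_N$ or $G$ is a Mathieu group \cite[Section 7.3]{Cam}. Any reordering of an independent $10$-tuple is independent, so $S_{10}$ is a subquotient of $G$ and $25$ divides $\#G$. No Mathieu group has order divisible by $25$.
\end{proof}

\section{Sets of bounded rank}\label{tensors}

We show that a dense set of bounded rank must contain certain sparse configurations. The first lemma will handle large finite fields, and the second large dimensions over a fixed field.

The first lemma rests on the density theorem of Fox, Gromov, Lafforgue, Naor and Pach (\cite{FGLNP}; see also \cite[Theorem 1.1]{FPS}). It says that if $\Gamma_1,\dots,\Gamma_4\subset\mathbb{R}^d$ are finite and a semialgebraic relation holds on at least half of $\prod\Gamma_i$, then it holds on all of some $\prod B_i$, where $B_i\subset\Gamma_i$ has density at least $\eta$. Here $\eta>0$ depends only on $d$ and on the number and degrees of the defining polynomials. The tension between this property and incidence geometry over finite fields was pointed out by Chernikov and Starchenko \cite{CS}.

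\begin{lemma}\label{sampling}
For every $r$ there is an $\varepsilon>0$ with the following property. Let $D\subset\Gamma^4$ have rank at most $r$ and density at least $1/2$. Let $\mu$ be a random probability measure on $\Gamma$ such that $\EE[\mu(f)^2]\leqslant\varepsilon$ for every $f\colon\Gamma\to[-1,1]$ of mean zero. Then $D$ meets $(\supp\mu)^4$ with positive probability.
\end{lemma}

\begin{proof}
Embed the $i$th copy of $\Gamma$ in $\C^r\times\mathbb{R}$, using the functions $f_{i\rho}$ of \eqref{tensor} and one more coordinate to separate points. Then $D$ is defined by one inequality $|T|^2>0$ of degree $8$. So $D\supset\prod B_i$ with each $B_i$ of density at least $\eta=\eta(r)$. Let $f_i$ be the indicator function of $B_i$ minus its mean. If $\mu(B_i)=0$ then $|\mu(f_i)|\geqslant\eta$, and this has probability at most $\varepsilon/\eta^2$. Take $\varepsilon=\eta^2/5$.
\end{proof}

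Call $D\subset\Gamma^s$ \emph{pairwise} if $D=\{x:(x_i,x_j)\in D_{ij}\text{ for all }i<j\}$ for some sets $D_{ij}\subset\Gamma^2$.

\begin{lemma}\label{parallelogram}
Consider a sequence of finite $\F_p$-vector spaces $A$ and subsets $D\subset A^4$ of density $1-o(1)$. Suppose that $D$ is pairwise, or that both $p$ and the rank of $D$ are bounded. Then $D$ eventually contains a quadruple with $x_1+x_2=x_3+x_4$.
\end{lemma}

\begin{proof}
In a uniformly random solution of $x_1+x_2=x_3+x_4$, any two entries are independent and uniform. This settles the pairwise case, since each $D_{ij}$ has density $1-o(1)$.

In the other case suppose that the conclusion fails along a subsequence, with $p$ and the rank $r$ fixed. Fix a value of $x_4$ for which the corresponding slice of $D$ has density $1-o(1)$, and substitute $x_3=-z-x_4$. We obtain a map $f\colon A\to\C^{3r}$ and a trilinear form $F$ such that $F(f(x),f(y),f(z))$ vanishes whenever $x+y+z=0$, but vanishes only on a subset of $A^3$ of density $o(1)$.

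Put $k=50r$ and $\Lambda=\F_p^k\setminus\{0\}$. Let $\lambda\colon\F_p^k\to A$ be a uniformly random linear map, and let $\mu$ be the law of the point $(f(\lambda u))_{u\in\Lambda}$ in the fixed affine space $(\C^{3r})^\Lambda$.

\emph{Step 1: from $\mu$ to a variety.} Along a subsequence, choose irreducible varieties $Z$ of bounded degree with $\mu(Z)\geqslant c$ for a constant $c>0$, and of the least dimension for which this is possible. The whole space is a candidate, so such $Z$ exist. Let $\nu$ be the restriction of $\mu$ to $Z$. By B\'ezout's theorem and minimality, $\nu$ is \emph{diffuse} on $Z$: polynomials of bounded degree that do not vanish identically on $Z$ have zero sets of $\nu$-measure $o(1)$, uniformly.

For $J\subset\Lambda$, let $\mu_J$ and $\nu_J$ be the images of $\mu$ and $\nu$ under projection to the factors in $J$, and let $Z_J$ be the closure of the image of $Z$. Each $\nu_u$ is diffuse on $Z_u$. By Fubini's theorem, $\bigotimes_{u\in J}\nu_u$ is diffuse on $\prod_{u\in J}Z_u$.

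\emph{Step 2: if $J$ is a basis of $\F_p^k$, then $Z_J=\prod_{u\in J}Z_u$.} Here $\mu_J=\bigotimes_{u\in J}\mu_u$. Put $\eta=c/(2k)$. The points $z$ with $\nu_u(z_u)<\eta\mu_u(z_u)$ for some $u\in J$ have total $\nu_J$-measure at most $k\eta=c/2$. At every other point, $\nu_J(z)\leqslant\mu_J(z)\leqslant\eta^{-k}\prod_u\nu_u(z_u)$. Therefore
\[\Big(\bigotimes_{u\in J}\nu_u\Big)(Z_J)\geqslant\eta^kc/2.\]
The variety $Z_J$ has bounded degree, so it is cut out by polynomials of bounded degree. By diffuseness these vanish on $\prod Z_u$ once the index is large.

\emph{Step 3: if $u,w$ are linearly independent and $J=\{u,w,-u-w\}$, then $Z_J\neq\prod_{t\in J}Z_t$.} The form $F$ vanishes on the support of $\nu_J$, hence on $Z_J$. Each set $f^{-1}(Z_t)\subset A$ has density at least $c$, so for large index $F$ does not vanish on $\prod_{t\in J}Z_t$.

\emph{Step 4: differentials.} Fix a large index and a general point of $Z$. In the cotangent space at that point, let $C_u$ be the span of the differentials of the $3r$ coordinates indexed by $u$. By generic smoothness, $\dim\sum_{u\in J}C_u=\dim Z_J$ for every $J$. So the sum is direct in Step 2 and is not direct in Step 3.

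Apply Lemma \ref{metric} with a random basis and $\theta=2$. At least half of the pairs in $\Lambda^2$ are linearly independent, so $\tr(P_uP_w)$ has mean at most $12r/k$ over those pairs. For a random independent pair $(u,w)$, each of the six ordered pairs from $\{u,w,-u-w\}$ is again a uniformly random independent pair. Lemma \ref{overlap} gives $72r/k\geqslant3/2$, which contradicts $k=50r$.
\end{proof}

\section{Almost transitive groups}\label{almost}

We consider two properties of a sequence of permutation groups $(H,\Gamma)$ with $\#\Gamma\geqslant2$.
\begin{enumerate}
\item[(R)] Some orbit on $\Gamma^4$ contains a set $D$ of bounded rank and density $1-o(1)$.
\item[(P)] For each fixed $s$, some orbit on $\Gamma^s$ contains a pairwise set $D$ of density $1-o(1)$.
\end{enumerate}
Call the sequence \emph{admissible} if it has (R) or (P). Both properties pass to overgroups. Pulling $D$ back along a separate map in each coordinate does not increase its rank, and it keeps a pairwise set pairwise.

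An admissible sequence has an orbit of density $1-o(1)$ on $\Gamma^s$ for $s\leqslant4$, and for every fixed $s$ under (P). We call its elements \emph{generic}. Generic pairs lie off the diagonal, so $\#\Gamma\to\infty$. For these $s$ we eventually have
\begin{equation}\label{order}
\#H\geqslant(\#\Gamma)^s/2.
\end{equation}

\begin{proposition}\label{getR}
Consider a sequence of transitive groups $(G,\Omega)$ with an orbit $O\subset\Omega^4$ of bounded rank, and primitive quotients $\Gamma$ with $\#\Gamma\to\infty$. Then a subsequence of these quotients has \textup{(R)}.
\end{proposition}

\begin{proof}
Write $O=\{T\neq0\}$ as in \eqref{tensor}. A \emph{slice} is the zero set in $\Omega$ of a function obtained by fixing three arguments of $T$. A \emph{flat} is $\Omega$ or an intersection of slices. Slices depend only on $O$, so $G$ permutes the flats. Each flat is the common zero set of a subspace of the span of the $f_{i\rho}$. Hence a chain of flats has at most $4r$ strict inclusions.

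Starting from $\Omega$, and passing to subsequences, descend to a proper subflat of density bounded below for as long as this is possible. We arrive at a flat $A$ of density bounded below whose proper subflats all have density $o(1)$, uniformly. Distinct translates of $A$ meet in density $o(1)$, so there are boundedly many of them. By transitivity every point lies in the same number of translates, and this number must be $1$. Thus the translates form a system of blocks.

Choose $(a_1,\dots,a_4)\in O$, and let $A_i$ be the block containing $a_i$. Replace $a_1,\dots,a_4$ one at a time by uniformly random elements of their blocks. As long as the quadruple is in $O$, the slice relevant to the next replacement does not contain $A_i$, so it meets $A_i$ in a proper subflat. Hence $O$ has density $1-o(1)$ in $A_1\times\dots\times A_4$.

The kernel of the action of $G$ on the blocks is a normal subgroup of bounded index. It acts nontrivially on $\Gamma$ because $\#\Gamma\to\infty$, and therefore transitively, by primitivity. So each map $A_i\to\Gamma$ is surjective with fibers of equal size. Choose sections $\sigma_i\colon\Gamma\to A_i$ independently and uniformly at random. The set $D=\{\gamma\in\Gamma^4:(\sigma_i(\gamma_i))_i\in O\}$ has bounded rank and lies in the image of $O$, which is one orbit. Its expected density is $1-o(1)$, so some choice of sections proves (R).
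\end{proof}

\begin{proposition}\label{getP}
Consider a sequence of $k$-free linear problems in $n$ unknowns with $k/n\to\infty$. Then any sequence of primitive quotients of their monodromy groups has \textup{(P)}.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{twotrans}, choose an inner product on $V^*$ for which $\tr(P_xP_y)$ has mean at most $2n/k=o(1)$ on $\Omega^2$. For fixed $s$, the conditions $\tr(P_{x_i}P_{x_j})<1/s^2$ define a pairwise subset of $\Omega^s$ of density $1-o(1)$. By Lemmas \ref{overlap} and \ref{oneorbit} it lies in one orbit. Pull it back along $s$ random sections of $\Omega\to\Gamma$, as in the previous proof.
\end{proof}

We now go through the cases of Theorem \ref{inputs}(\ref{ons}).

\begin{lemma}\label{affine}
No sequence of groups $(\AGL_m(p),\F_p^m)$ is admissible.
\end{lemma}

\begin{proof}
In an admissible sequence, \eqref{order} with $s=4$ gives $m\geqslant3$. Affinely dependent quadruples then have density $O(p^{2-m})=o(1)$, so generic quadruples are affinely independent. This contradicts Lemma \ref{parallelogram} if (P) holds or $p$ is bounded.

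Suppose that (R) holds and $p\to\infty$. Let $\mu$ be the image of the uniform measure on $\F_p$ under $t\mapsto x+ty$, where $x,y\in\F_p^m$ are uniformly random. The $p$ points $x+ty$ are uniform and pairwise independent, so $\EE[\mu(f)^2]\leqslant1/p$ for $f$ as in Lemma \ref{sampling}. That lemma produces a collinear generic quadruple, a contradiction.
\end{proof}

\begin{lemma}\label{product}
If $(H\wr S_l,\Gamma^l)$ is admissible, then so is $(H,\Gamma)$. Here $l$ need not be bounded.
\end{lemma}

\begin{proof}
An $s$-tuple in $\Gamma^l$ is the same as $l$ elements of $\Gamma^s$, and the multiset of their $H$-orbits is invariant under $H\wr S_l$. By averaging, we can fix the last $l-1$ of these elements so that the pullback of $D$ to the remaining $\Gamma^s$ has density $1-o(1)$. The multiset is constant on $D$, so the pullback lies in one $H$-orbit.
\end{proof}

\begin{lemma}\label{diagonal}
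No sequence of diagonal groups is admissible.
\end{lemma}

\begin{proof}
Let $t=\#S\geqslant60$, so $\#\Gamma=t^{d-1}$. Since $S$ is generated by two elements, $\#\Aut S\leqslant t^2$. So \eqref{order} gives $t^{3d-5}\leqslant2\cdot d!$, which forces $d>t$.

Represent a random point of $\Gamma$ by a uniform element of $S^d$. Its orbit under the point stabilizer determines the multiset of its $d$ coordinates up to translations and automorphisms of $S$. This leaves at most $t^3$ multisets. A multiset determines the parities of its $t$ multiplicities. By Fourier inversion on $\F_2^t$, a given vector of parities has probability at most
\[2^{-t}\sum_{i=0}^t\binom ti\Big|1-\frac{2i}t\Big|^d\leqslant2^{1-t}(1+e^{-2})^t<2(0.6)^t.\]
Every orbit on pairs therefore has density less than $2t^3(0.6)^t<1/2$.
\end{proof}

\begin{lemma}\label{alternating}
In an admissible sequence of primitive almost simple groups with $S=A_m$, the action is eventually on subsets of $\{1,\dots,m\}$ of a given size.
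\end{lemma}

\begin{proof}
We have $m\to\infty$, and \eqref{order} gives $\log\#\Gamma\leqslant(1/4+o(1))m\log m$. If the point stabilizer is intransitive on $\{1,\dots,m\}$, the action is on subsets. If it is primitive, Bochert's bound \cite[Theorem 3.3B]{DM} gives $\#\Gamma\geqslant\lfloor(m+1)/2\rfloor!/2$, which is too large.

Otherwise $\Gamma$ is the set of partitions into $a$ parts of size $m/a$, with $2\leqslant a\leqslant m/2$. Then $\log\#\Gamma\geqslant(m-a)\log a-m$. For $a\geqslant m^{1/3}$ this is at least $(1/3-o(1))m\log m$. So $a<m^{1/3}$, and $\lambda=m/a^2$ tends to infinity.

Take two independent random partitions with numbered parts, and let $n_{ij}$ be the sizes of the intersections of their parts. The sum $\sum n_{ij}^2$ is constant on each orbit of pairs. Each $n_{ij}$ has mean $\lambda$ and variance at most $\lambda$. Condition on all $n_{ij}$ outside the corner $i,j\leqslant2$. This fixes the row and column sums of the corner, and with probability $1-o(1)$ they are all $(2+o(1))\lambda$. The entry $n_{11}$ is then hypergeometric with variance tending to infinity, so each of its values has probability $o(1)$. Under the conditioning, $\sum n_{ij}^2$ is a polynomial of degree two in $n_{11}$. Hence every orbit on pairs has density $o(1)$, a contradiction.
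\end{proof}

\section{Groups of Lie type}\label{lie}

Throughout this section, $(H,\Gamma)$ is a sequence of primitive almost simple groups with $S$ of Lie type over $\F_q$.

\begin{lemma}\label{small}
If the sequence is admissible, then $\log\#\Gamma=o(\log\#H)$. If it has \textup{(R)}, then $q$ is bounded.
\end{lemma}

\begin{proof}
Under (P) the first claim is \eqref{order}. Assume (R), and take $\varepsilon$ from Lemma \ref{sampling}. For $1\neq u\in S$, let $M_u$ be the operator on functions on $\Gamma$ that averages over the conjugacy class of $u$ in $S$. The group $S$ is transitive on $\Gamma$. So on functions of mean zero the norm of $M_u$ is at most the largest ratio $|\chi(u)|/\chi(1)$ with $\chi$ nontrivial, which is bounded by Theorem \ref{inputs}(\ref{gluck}).

Suppose that $q\to\infty$ along a subsequence. Take $Q$ as in Theorem \ref{inputs}(\ref{root}). For uniformly random $g\in S$ and $x\in\Gamma$, let $\mu$ be the image of the uniform measure on $Q$ under $u\mapsto gug^{-1}x$. Expanding the square gives
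\[\EE[\mu(f)^2]\leqslant\frac1q+\max_{1\neq u\in Q}|\langle f,M_uf\rangle|=O(q^{-1/2}),\]
where the inner product is taken with respect to the uniform probability measure. By Lemma \ref{sampling}, some generic quadruple has the form $(gu_ig^{-1}x)_{i}$ with $u_1,\dots,u_4\in Q$. Its $S$-orbit is obtained by varying $g$ and $x$, so it has at most $[S:C_S(Q)]\cdot\#\Gamma$ elements. Since $\#\Gamma\geqslant P(S)$, we get
\[(\#\Gamma)^3\leqslant2\cdot\#\Out S\cdot[S:C_S(Q)]=O\big((\#\Gamma)^2\log\#\Gamma\big),\]
which is impossible.

So $q$ is bounded, and $S$ is eventually classical, of natural dimension $m\to\infty$. Let $K$ be the class of an element $1\neq u\in Q$, so $\#K=q^{O(m)}$. Fix $t$ with $(19/20)^{2t}\leqslant\varepsilon$. For a uniformly random $x\in\Gamma$, let $\mu$ be the law of $u_1\cdots u_tx$, where the $u_i$ are independent and uniform in $K$. Then $\EE[\mu(f)^2]=\|M_u^tf\|^2\leqslant\varepsilon$. By Lemma \ref{sampling}, some generic quadruple has the form $(g_ix)_i$ with each $g_i$ a product of $t$ elements of $K$. Counting as before gives
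\[(\#\Gamma)^3\leqslant2\cdot\#\Out S\cdot(\#K)^{4t}.\]
Thus $\log\#\Gamma=O(m)$, whereas $\log\#H$ has order $m^2$.
\end{proof}

\begin{lemma}\label{nolie}
The sequence $(H,\Gamma)$ is not admissible.
\end{lemma}

\begin{proof}
Suppose it is. By Lemma \ref{small} and Theorem \ref{inputs}(\ref{base}), $S$ is classical and the action is a subspace action. Let $W=\F^m$ be the natural module, where $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. Since $\log\#H=O(m^2\log q)$ and $q=O(\#\Gamma)$, Lemma \ref{small} gives $m\to\infty$. By the definition of a subspace action, $\Gamma$ is an $S$-orbit of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item subspaces of dimension $b$, with $S=\PSL_m(q)$;
\item subspaces of dimension $b$ that are totally singular, nondegenerate, or nonsingular of dimension one, with $S$ symplectic, unitary or orthogonal;
\item pairs $\{U,U'\}$ of subspaces of dimensions $b$ and $m-b$, with $U\subset U'$ or $U\oplus U'=W$, and $S=\PSL_m(q)$;
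\item quadratic forms of a given type that polarize to a fixed symplectic form, with $S=\mathrm{Sp}_m(q)$ and $q$ even.
\end{enumerate}
In (i)--(iii) we may take $b\leqslant m/2$, by passing to duals or orthogonal complements. Then $\#\Gamma\geqslant q^{bm/8}$ for large $m$, so $b=o(m)$ by Lemma \ref{small}.

\emph{Case} (i). Four random subspaces have direct sum with probability $1-o(1)$, so this holds for generic quadruples. Let $A$ be the space of linear maps $\F_q^b\to W$. All but a proportion $o(1)$ of them are injective. Pull $D$ back to quadruples of injective maps by taking images. The result is a subset of $A^4$ of density $1-o(1)$. It is pairwise under (P). Under (R) it has bounded rank, and $q$ is bounded. It contains no solution of $x_1+x_2=x_3+x_4$, which contradicts Lemma \ref{parallelogram}.

For the other cases we need a count. The \emph{Gram data} of a list of vectors are their mutual products, together with the values of the quadratic form if there is one. We claim that for $t=o(m)$, the number of linearly independent $t$-tuples with given Gram data is $(1+o(1))(\#W)^t$ divided by the number of formally possible data, uniformly in the data. Indeed, once $i$ independent vectors have been chosen, prescribing the products with them confines the next vector to a coset of a subspace of codimension $i$. The form has rank at least $m-2i$ on this subspace. By the usual Gauss sum estimate, a quadratic or Hermitian form takes each value in $\F_q$ equally often on the coset, up to a relative error of at most $q^{1-(m-2i)/2}$. Discarding the span of the earlier vectors causes a relative error $O(q(\#\F)^{2i-m})$. These errors sum to $o(1)$, which proves the claim. The same count, with no Gauss sums, applies to $t$ independent vectors and $t$ independent covectors with prescribed pairings.

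\emph{Cases} (ii) \emph{and} (iii). Take four random elements of $\Gamma$. In (ii), choose a random basis of each with fixed Gram data, and let $B_{ij}$ be the $b\times b$ matrix of products between the $i$th and $j$th bases. By Witt's theorem, and since $b=o(m)$, every independent $b$-tuple with these Gram data spans a member of $\Gamma$. In (iii), choose random bases of $U_i$ and of the annihilator of $U_i'$ whose pairing matrix is $0$ or the identity, and let $B_{ij}$ pair the $i$th vectors with the $j$th covectors. By the count, the matrices $B_{ij}$ are independent and uniform, up to an error $o(1)$ in total variation. Here $i<j$ in (ii) and $i\neq j$ in (iii).

The event that $B_{12}$ and $B_{21}$ are both invertible is $H$-invariant. Up to $o(1)$, its probability lies between $1/16$ and $1-1/\#\F$. So admissibility forces $\#\F\to\infty$. The quantity
\[\Delta=\frac{\det B_{12}\,\det B_{34}}{\det B_{14}\,\det B_{32}}\]
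is then defined with probability $1-o(1)$, and its law is within $o(1)$ of the uniform law on $\F^\times$. It does not depend on the bases. It is invariant under linear similarities in (ii) and under all of $\GL(W)$ in (iii). The elements of $H$ induced by such maps form a subgroup of index at most $2\log_2\#\F$. So $\Delta$ takes at most $2\log_2\#\F$ values on generic quadruples, a contradiction.

\emph{Case} (iv). Fix one form $Q_0\in\Gamma$. The forms with the same polarization are $Q_0+\langle\,\cdot\,,w\rangle^2$ for $w\in W$, and the type of such a form depends only on $Q_0(w)$. For a triple in $\Gamma$, the scalar $\langle w_2-w_1,w_3-w_1\rangle$ is $S$-invariant. By the count, applied to $Q_0$, its law is within $o(1)$ of the uniform law on $\F_q$. Since $[H:S]\leqslant\log_2q\leqslant q/2$, every orbit on triples has density at most $1/2+o(1)$. This is again a contradiction.
\end{proof}

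\section{Main Theorem}\label{proofs}

\begin{proposition}\label{noexotic}
No sequence of exotic groups is admissible.
\end{proposition}

\begin{proof}
Suppose that such a sequence is admissible. Pass to a subsequence lying in one case of Theorem \ref{inputs}(\ref{ons}). Lemma \ref{affine} excludes the affine case. So $G\subset H\wr S_l$, and $(H,\Gamma)$ is admissible by Lemma \ref{product}. By Lemma \ref{diagonal}, $H$ is almost simple. Since $\#\Gamma\to\infty$, the group $S$ is eventually not sporadic, and by Lemma \ref{nolie} it is eventually not of Lie type. By Lemma \ref{alternating}, it is eventually an alternating group acting on subsets. As $G\supset S^l$, the group $G$ is then a Cameron group, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
If the theorem failed for some $r$, Proposition \ref{getR} would give a sequence of exotic groups with (R). This contradicts Proposition \ref{noexotic}.
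\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{oneorbit}, $G$ is transitive and the independent quadruples form one orbit $O$. Choose a basis of $E_x$ for each $x\in\Omega$, and choose $4n$ general sections in $V$. Let $T(x_1,\dots,x_4)$ be the determinant of the $4n\times4n$ matrix of values of these sections at $x_1,\dots,x_4$. Since $\Omega$ is finite and the sections are general, $O=\{T\neq0\}$. Laplace expansion along the four groups of $n$ rows writes $T$ in the form \eqref{tensor} with $r\leqslant4^{4n}$. Let $c(n)$ be the bound of Theorem \ref{group} for $r=4^{4n}$. The last assertion holds because a doubly transitive Cameron group is alternating or symmetric in its natural action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
If no constant $C$ worked, Proposition \ref{getP} would give a sequence of exotic groups with (P), contradicting Proposition \ref{noexotic}. The second assertion is Theorem \ref{twotrans}.
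\end{proof}

\begin{proof}[Proof of Theorem \ref{grass}]
The quadruples of subspaces whose sum is direct form an open $\GL_m$-orbit $\mathcal O\subset\Gr(a,m)^4$ with connected stabilizers. In case (1), the variety
\[\{(g,x)\in\GL_m\times(X^4\cap\mathcal O):g^{-1}x\in Y^4\}\]
maps to $(X^4\cap\mathcal O)\times(Y^4\cap\mathcal O)$ by $(g,x)\mapsto(x,g^{-1}x)$. This map is smooth and surjective, and its fibers are cosets of the stabilizers. So the variety is irreducible. In case (2), homogeneity shows that the sections vanishing at a quadruple form a vector bundle over $\mathcal O$, which is again irreducible.

As in Lemma \ref{oneorbit}, it follows that $\Omega^4\cap\mathcal O$ is a single orbit of the monodromy group. The same argument with one subspace in place of four proves transitivity. Choose a basis of each member of $\Omega$ and a general linear map $\C^m\to\C^{4a}$. The determinant of the images of four bases is nonzero exactly on $\Omega^4\cap\mathcal O$. So this orbit has rank at most $4^{4a}$, and Theorem \ref{group} applies.
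\end{proof}

\section{Examples}\label{examples}

\begin{example}[Freeness and quotients]\label{ex-any}
Any transitive group $K$ is the monodromy group of a cover of curves $f\colon X\to\PP^1$. The problem with $E=f^*\mathcal O(k)$ and $V=f^*H^0(\PP^1,\mathcal O(k))$ is $k$-free. For $k=1$ its group is $K$, so the freeness hypothesis cannot be dropped. For general $k$ the solutions fall into $k$ blocks, and the stabilizer of a block acts on it as $K$. So there is no analogue of Theorem \ref{main} for the action inside a block.
\end{example}

\begin{example}[The $27$ lines]\label{ex-27}
Write a general cubic surface as a blowup of the plane, with line class $h$ and exceptional curves $e_1,\dots,e_6$. Cubic forms vanishing on $e_1,\dots,e_4$ cut out residual curves in the class $9h-4(e_1+\dots+e_4)-3e_5-3e_6$. The two lines meeting all of $e_1,\dots,e_4$ are fixed components. Removing them leaves the twisted cubic class $5h-2\sum_ie_i$, which has three independent sections. So these cubic forms make up a space of dimension $4=20-16$, and the four lines are independent. By Lemma \ref{oneorbit} the problem is $4$-free. Its group $W(E_6)$ is exotic.
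\end{example}

\begin{example}[Actions on subsets]
Let $X$ be the space of monic polynomials $P$ of degree $n$, let $E_P=\C[t]/(P)$, and let $V$ consist of the polynomials of degree at most $m$. The solutions are the monic factors of degree $n$ of a general $v\in V$. The problem is $k$-free when $m\geqslant kn$, and its group is $S_m$ acting on $n$-element subsets.
\end{example}

\begin{example}[No double solutions]\label{ex-heat}
Let $V$ be a space of polynomial solutions of the heat equation $u_t=u_{xx}$, and consider the system $u=u_x=0$ on $\C^2$. It is $k$-free if $V$ contains all solutions of degree at most $d$, for $d$ large in terms of $k$. At a zero the Jacobian is $-u_{xx}^2$. If it vanishes, the zero has multiplicity $3$ when $u_{xxx}\neq0$, and otherwise both equations are singular there. So no section has a zero of multiplicity two.
\end{example}

\begin{example}[Positive characteristic]
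Over $\overline{\F}_q$, the equation $\sum_{i=0}^mv_ix^{q^i}=0$ on $\mathbb{A}^1\setminus\{0\}$ is an $m$-free problem in one unknown. By a classical theorem of Dickson its group is $\GL_m(q)$, which has the primitive quotient $\mathrm{PGL}_m(q)$. Thus Theorems \ref{main} and \ref{linear} need characteristic zero.
\end{example}

\begin{thebibliography}{FGLNP12}

\bibitem[Bar98]{Bar} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998).

\bibitem[Cam99]{Cam} P. J. Cameron, \emph{Permutation groups}, Cambridge University Press, 1999.

\bibitem[CS18]{CS} A. Chernikov and S. Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[DM96]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem[DH16]{DH} Z. Dvir and G. Hu, \emph{Sylvester--Gallai for arrangements of subspaces}, Discrete Comput. Geom. \textbf{56} (2016).

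\bibitem[Est19]{Est} A. Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math. \textbf{155} (2019).

\bibitem[FGLNP12]{FGLNP} J. Fox, M. Gromov, V. Lafforgue, A. Naor and J. Pach, \emph{Overlap properties of geometric expanders}, J. Reine Angew. Math. \textbf{671} (2012).

\bibitem[FPS16]{FPS} J. Fox, J. Pach and A. Suk, \emph{A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing}, SIAM J. Comput. \textbf{45} (2016).

\bibitem[FM01]{FM} D. Frohardt and K. Magaard, \emph{Composition factors of monodromy groups}, Ann. of Math. \textbf{154} (2001).

\bibitem[Glu93]{Gl93} D. Gluck, \emph{Character value estimates for non-semisimple elements}, J. Algebra \textbf{155} (1993).

\bibitem[Glu95]{Gl95} D. Gluck, \emph{Sharper character value estimates for groups of Lie type}, J. Algebra \textbf{174} (1995).

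\bibitem[GMPS15]{GMPS} S. Guest, J. Morris, C. E. Praeger and P. Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[GT90]{GT} R. M. Guralnick and J. G. Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990).

\bibitem[Har79]{Har79} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979).

\bibitem[Har80]{Har80} J. Harris, \emph{The genus of space curves}, Math. Ann. \textbf{249} (1980).

\bibitem[HK22]{HK} S. Hashimoto and B. Kadets, \emph{38406501359372282063949 \& all that: monodromy of Fano problems}, Int. Math. Res. Not. (2022).

\bibitem[Kad21]{Kad} B. Kadets, \emph{Sectional monodromy groups of projective curves}, J. Lond. Math. Soc. \textbf{103} (2021).

\bibitem[LPS88]{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, \emph{On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A \textbf{44} (1988).

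\bibitem[LS99]{LS} M. W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[Rat87]{Rat} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. \textbf{276} (1987).

\bibitem[Yah23]{Yahl} T. Yahl, \emph{Computing Galois groups of Fano problems}, J. Symbolic Comput. \textbf{119} (2023).

\end{thebibliography}
\end{document}
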